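\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Exact d.c.\ Conductivity at the Locally Damped
Superconductor--Insulator Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a two-dimensional Josephson array with local ohmic damping
of strength $\alpha_0$. Its critical conductivity has been known in the
Gaussian approximation at $T=0$, which is not the limit taken in a d.c.\
measurement. For $1<\alpha_0<2$ we obtain the critical conductivity at
all $\omega/T$, and show to all orders that interactions do not change
it as $T\to0$. The d.c.\ value is $(e^2/\pi h)(\pi s/\sin\pi s-1)$, with
$s=2/\alpha_0-1$. At the transition tuned by a weak magnetic field it is
$(2e^2/h)\,s\tan(\pi s/2)$, independent of $\omega/T$. For
$\alpha_0>4/3$ the quartic Ginzburg--Landau expansion fails, and the
order-parameter exponent becomes $\beta=(\alpha_0-1)/(2-\alpha_0)$.
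\end{abstract}
\maketitle

The resistance of a film at the superconductor--insulator transition was
once expected to be universal~\cite{fgg,hlg}, but the measured values
scatter widely~\cite{yk}. Wagenblast, van Otterlo, Sch\"on and
Zim\'anyi~\cite{wosz} proposed local ohmic damping of the phase as a
cause. They derived a Ginzburg--Landau--Wilson (GLW) action with a
non-ohmic term $|\omega|^s$, where $s=2/\alpha_0-1$. For $\alpha_0>2/3$
they found $z=2/s$ and a critical conductivity that depends on the
damping. Later work treated the phase diagram in a magnetic
field~\cite{pk}, and obtained $\nu=1/2$ and $z\nu=1/s$ near $\alpha_0=2$
by renormalizing the phase action directly~\cite{tt}. The conductivity of
Ref.~\cite{wosz}, however, is a Gaussian result for $T\to0$ followed by
$\omega\to0$. A d.c.\ measurement reverses these limits, and in general
the order matters~\cite{ds}. Calculations at $T>0$ exist for an
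ohmically damped order parameter, where the result depends on the
temperature and on the quartic coupling~\cite{dp}. To our knowledge the
d.c.\ critical conductivity of the locally damped array has not been
found.

Here we determine it for $1<\alpha_0<2$, that is, for $0<s<1$. Our main
result is that, in the measured order of limits,
\begin{equation}
\sigma^*=\frac{\sigma_Q}{4\pi}\left(\frac{\pi s}{\sin\pi s}-1\right),
\qquad \sigma_Q=\frac{4e^2}{h}.
\label{main}
\end{equation}
This is strictly larger than the $T=0$ value. We also obtain the full
scaling function of frequency, temperature, detuning and field, and a
closed form at the field-tuned transition. Finally, we show that the
line of critical points found in Ref.~\cite{wosz} consists of two parts
with different static exponents, which meet at $\alpha_0=4/3$.

The results are exact in the sense of the renormalization group: they
hold to all orders in the interactions, at a fixed point that we show to
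be stable. As in Ref.~\cite{wosz}, we assume that the lattice model has
a continuous transition, so that it reaches this fixed point.
Reference~\cite{tt} supports this near $\alpha_0=2$; we do not prove it.
The idea of coupling a Landau field to a locally critical sector, while
keeping the thermal form of the latter, is taken from work on
holographic models~\cite{holo}. The propagator~(\ref{G}) and exponents
of the form~(\ref{beta}) appear there in a large-$N$ limit. The array
has no such parameter, and its fluctuations have to be controlled
separately.

We use the model of Ref.~\cite{wosz} on a square lattice, with $\hbar$,
$k_B$ and the lattice constant set to one:
\begin{align}
S&=S_0-J\sum_{\langle ij\rangle}\int_0^{1/T}\!\!d\tau\,
\cos(\varphi_i-\varphi_j-2eA_{ij}),\nonumber\\
S_0&=\frac T2\sum_{i,n}\left(\frac{\omega_n^2}{U}
+\frac{\alpha_0|\omega_n|}{2\pi}\right)|\varphi_i(\omega_n)|^2 .
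\label{model}
\end{align}
Here $\omega_n=2\pi nT$, and $\alpha_0=1/\sigma_QR$ for a resistance $R$
from each island to ground. The conductivity is the response to a
uniform vector potential $A$. Let $\Delta=1/\alpha_0=(1+s)/2$ and
$\Lambda=\alpha_0U/2\pi$. On a single island the correlator $g(\tau)$ of
$e^{i\varphi}$ obeys
\[
\ln g=-2\Delta\sum_{n\ge1}(1-\cos\omega_n\tau)
\left[\frac1n-\frac1{n+\Lambda/2\pi T}\right].
\]
For $\tau$ and $1/T-\tau$ large compared with $1/\Lambda$, the sum
equals $\ln[(\Lambda e^{\gamma}/\pi T)\sin\pi T\tau]$ up to terms of
order $\Lambda^{-2}$, where $\gamma$ is Euler's constant. With a
suitable normalization of $b_i\propto e^{i\varphi_i}$ we therefore have
\begin{equation}
\langle b_i(\tau)\bar b_i(0)\rangle_0=P(\tau)^{1+s},\qquad
P(\tau)=\frac{\pi T}{\sin\pi T\tau}.
\label{bb}
\end{equation}
We shall need the standard transforms (see, e.g., Ref.~\cite{pg})
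\begin{align}
K_n&\equiv(2\pi T)^s\frac{\Gamma(\Delta+|n|)}{\Gamma(1-\Delta+|n|)}
=-c_+\!\int_0^{1/T}\!\!\!d\tau\,e^{i\omega_n\tau}P^{1+s},\nonumber\\
\frac1{K_n}&=c_-\!\int_0^{1/T}\!\!\!d\tau\,e^{i\omega_n\tau}P^{1-s},
\label{K}
\end{align}
with $c_\pm=\Gamma(1\pm s)\sin\theta_0/\pi$ and $\theta_0=\pi s/2$. The
first integral is a finite part. Its short-time divergence is a constant
that is independent of $n$ and $T$.

We decouple the Josephson term with a field $\psi$~\cite{doniach}, but
do not yet average over the phases. Instead we remove, with smooth
cutoffs, the high frequencies of both fields and the short wavelengths
of $\psi$. The bare propagator of $\psi$ is instantaneous, and that of
the fast phases is short-ranged in time and diagonal in the site index.
This step therefore generates only terms that are local in time and
short-ranged in space. It cannot change the non-analytic term
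$\alpha_0|\omega_n|$~\cite{fz,tt}, so $\Delta$ is not renormalized. The
result is
\begin{align}
S=S_0+\sum_i\int d\tau\Big[&\epsilon|\psi|^2+|D\psi|^2
-\lambda(\bar\psi_ib_i+\bar b_i\psi_i)\nonumber\\
&+\tfrac12u|\psi|^4+\dots\Big],
\label{eff}
\end{align}
where $D=\nabla-2ieA$. The dots stand for all further local terms
allowed by gauge invariance, the point group, the reflection
$\tau\to-\tau$, and the shift of any single $\varphi_i$ by $2\pi$.
Averaging over the phases to order $\lambda^2$ gives the propagator
\begin{equation}
G_n(q)=\frac1{\epsilon+q+\eta K_n},\qquad q=k^2,\quad
\eta=\frac{\lambda^2}{c_+}.
\label{G}
\end{equation}
We absorb all short-distance renormalizations in $\epsilon$, $\lambda$
and the scale of $\psi$, so that $\epsilon=0$ is the true critical point
at $T=0$.

For $|n|\gg1$ one has $K_n\to|\omega_n|^s$, which is the kernel of
Ref.~\cite{wosz}. At the lowest frequencies the two differ. In
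particular $K_0\propto T^s$ is positive for $0<s<1$. The bath thus gives
the order parameter a thermal mass, whose ratio to the damping term is
fixed by $s$ alone.

We now show that Eq.~(\ref{G}) is the entire critical theory. This needs
more than the usual comparison of $2+z$ with 4, because the higher
cumulants of $b$ are long-ranged in time. The scaling that leaves
Eq.~(\ref{G}) invariant is
\[
\partial_\tau\sim T,\quad D\sim T^{s/2},\quad
\psi\sim T^{1/2},\quad b\sim T^{(1+s)/2}.
\]
A term of Eq.~(\ref{eff}) that scales as $T^{1+d}$ will be said to have
weight $d$. Every vertex of the field $\psi$ is a connected phase
average of one or more such terms. Each term brings its own time
integral. Since phases on different sites are independent, all the terms
lie close together, and there is only one free sum over position. That
sum scales as $T^{-s}$. The vertex therefore carries a factor $T^p$ with
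\begin{equation}
p=\sum_a d_a-s ,
\label{count}
\end{equation}
where $a$ runs over the terms in the average.

The allowed terms fall into two groups. The first consists of the
bilinears $\bar\psi\psi$, $\bar\psi b$, $\bar b\psi$ and $\bar b_ib_j$
($i\ne j$), with any number of factors $D$ and no time derivative. Each
factor $b$, $\bar b$ or $D$ adds $s/2$ to their weight, and $\psi$ adds
nothing. Every other neutral term contains one of the following:
four or more charged factors; an operator $e^{im\varphi}$ with
$|m|\ge2$, whose dimension is $m^2\Delta>2$; a bilinear together with a
time derivative or a factor $\dot\varphi$; or at least two factors
$\dot\varphi$. In each case $d\ge1$. (A lone $\dot\varphi$ is excluded
by $\tau\to-\tau$.)

No weight is negative, so a vertex that contains a term of the second
group has $p\ge1-s$. A vertex built from the first group alone has
\begin{equation}
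p=\frac s2\,(n_b+n_D-2).
\end{equation}
Here $n_b$ counts the factors $b$ and $\bar b$, and is even by
neutrality. The number $n_D$ counts gradients and vector potentials, and
is even by inversion symmetry. The only non-vanishing vertices with
$n_b+n_D\le2$ are $|\psi|^2$, $|D\psi|^2$ and the kernel $\eta K_n$,
which are the three terms of Eq.~(\ref{G}). All others have $p\ge s$.
For example, the $2m$-th cumulant of $b$ has $p=(m-1)s$.

A diagram for the conductivity scales as $T^{\sum p}$, where the sum
runs over its interaction vertices. Regions in which some lines carry a
large frequency or momentum are already represented in Eq.~(\ref{eff}).
They renormalize its coefficients, and can produce logarithms. There are
no infrared divergences when the lowest mode has a mass of order $T^s$.
In real time, $G$ and the connected phase correlations then decay at
rates of order $T$, so each diagram is regular at $\omega=0$. No
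summation of collisions is needed, in contrast to the undamped
array~\cite{ds}. Hence, up to logarithms in the error term,
\begin{equation}
\frac{\sigma}{\sigma_Q}=
\Sigma_s\!\left(\frac\omega T,\frac{\epsilon}{\eta T^s},
\frac{\omega_c}{\eta T^s}\right)+O\big(T^{\min(s,1-s)}\big).
\label{scaling}
\end{equation}
Here $\omega_c=4eB$ for a perpendicular field $B$, and $\Sigma_s$ is
given by the single loop built from Eq.~(\ref{G}). The exponents
$z=2/s$ and $\nu=1/2$ are exact throughout $1<\alpha_0<2$. For
$\epsilon<0$ the transition temperature follows from
$\epsilon+\eta K_0=0$:
\begin{equation}
T_c=\frac1{2\pi}\left[\frac{|\epsilon|\,\Gamma(1-\Delta)}
{\eta\,\Gamma(\Delta)}\right]^{1/s}.
\label{Tc}
\end{equation}
The relative width of the Kosterlitz--Thouless region around $T_c$
vanishes with the error term of Eq.~(\ref{scaling}).

Irrelevant vertices still determine the size of the order parameter. The
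non-local quartic vertex ($p=s$) is more important than the local one
($p=1-s$) when $s<1/2$, and then all cumulants must be summed. At $T=0$
a uniform $\psi$ subjects each island to the potential
$-\mu(b+\bar b)$, with $\mu=\lambda|\psi|$. This is the boundary
sine-Gordon model. For $\Delta<1$ and the normalization~(\ref{bb}), its
exact ground-state energy is~\cite{bsg}
\begin{equation}
f=-\frac{\Gamma\!\left(\frac{1-2\Delta}{2-2\Delta}\right)
\Gamma\!\left(\frac{\Delta}{2-2\Delta}\right)}{2\pi^{3/2}}
\left[\frac{2\pi\mu}{\Gamma(\Delta)}\right]^{1/(1-\Delta)},
\label{bsg}
\end{equation}
apart from a cutoff-dependent series in $\mu^2$, which is contained in
the local terms. The potential for $\psi$ is therefore
\begin{equation}
V=\epsilon|\psi|^2+\tfrac12u|\psi|^4+v|\psi|^{2/(1-s)}+\dots,
\label{V}
\end{equation}
with $v$ read off from Eq.~(\ref{bsg}).

For $1<\alpha_0<4/3$ the last term is negligible, and $\beta=1/2$,
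$\delta=3$. For $4/3<\alpha_0<2$ its exponent lies between 2 and 4, so
the quartic coefficient of the GLW action does not exist. In this range
the argument $-s/(1-s)$ of the first Gamma function lies in $(-1,0)$.
Thus $v>0$, and $V$ has its minimum at
$\psi_0=[(1-s)|\epsilon|/v]^{(1-s)/2s}$. Adding a source for $\psi$ at
$\epsilon=0$ gives $\delta=(1+s)/(1-s)$. In terms of the damping,
\begin{equation}
\beta=\frac{\alpha_0-1}{2-\alpha_0},\quad
\delta=\frac1{\alpha_0-1}\qquad(\tfrac43<\alpha_0<2).
\label{beta}
\end{equation}

To check that fluctuations leave these values unchanged, we repeat the
counting with $E=(\lambda\psi_0)^{2/(1-s)}$ in place of $T$. The uniform
part of $\psi$ now scales as $E^{(1-s)/2}$. Its coupling to $b$ has zero
weight and has been summed in Eq.~(\ref{bsg}). A vertex with $m$
fluctuating legs, made from the coupling $\lambda$, has $p=s(m/2-1)$, so
each loop costs $E^s$. The remaining terms cost at least $E^s$ or
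$E^{1-2s}$. The Goldstone propagator, of the form $1/(k^2+c|\omega|)$
below $E$, is integrable in two dimensions. All corrections thus vanish
with $E$.

The transition for $\alpha_0>4/3$ is therefore not that of a
$(2+z)$-dimensional XY model, which would have $\beta=1/2$. The
zero-temperature stiffness is $\rho_s=2\psi_0^2$, and Eq.~(\ref{Tc})
gives
\begin{equation}
\rho_s\propto T_c^{\max(s,1-s)} .
\label{rho}
\end{equation}
At $\alpha_0=4/3$ the pole of Eq.~(\ref{bsg}) adds a logarithmic
correction.

We turn to the scaling function at $B=0$. The one-loop Kubo
formula~\cite{loop} contains $2G_n-4k_x^2G_nG_{n+m}$. We integrate the
first term by parts in $k_x$ and symmetrize the frequency sum. This
gives
\begin{equation}
\sigma(i\omega_m)=\frac{\sigma_QT}{2\omega_m}\sum_n
\int_0^\infty\!q\,dq\,(G_n-G_{n+m})^2 ,
\label{kubo}
\end{equation}
which needs no cutoff. Its continuation to real frequencies is
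\begin{align}
{\rm Re}\,\sigma(\omega)=\frac{\sigma_Q}{\pi\omega}&\int d\omega'\,
[N(\omega')-N(\omega'+\omega)]\nonumber\\
&\times\int_0^\infty\!q\,dq\,G''(\omega')\,G''(\omega'+\omega).
\label{real}
\end{align}
Here $N$ is the Bose function and $G''$ is the imaginary part of the
retarded propagator. The latter follows from Eq.~(\ref{G}) by
$|n|\to-iy/\pi$, with $y=\omega'/2T$. The reflection formula for the
Gamma function yields
\begin{align}
K^R={}&\frac{(2\pi T)^s}{\pi}
\left|\Gamma\!\left(\Delta+\frac{iy}\pi\right)\right|^2\nonumber\\
&\times(\cos\theta_0\cosh y-i\sin\theta_0\sinh y).
\label{KR}
\end{align}
Equations~(\ref{real}) and~(\ref{KR}) give the response at every
$\omega/T$.

In the d.c.\ limit only the phase of the inverse propagator matters.
Write $\epsilon+\eta K^R=a-ia'$ and $\tan\theta=a'/a$. The substitution
$q+a=a'\cot\phi$ gives
\[
\int_0^\infty\!\!q\,dq\,G''^2=\int_0^\theta\!d\phi\,
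(\cot\phi-\cot\theta)\sin^2\!\phi=\frac{1-\theta\cot\theta}2 ,
\]
and therefore
\begin{equation}
\sigma_{\rm dc}=\frac{\sigma_Q}{2\pi}\int_0^\infty\frac{dy}{\sinh^2y}\,
[1-\theta(y)\cot\theta(y)] .
\label{dc}
\end{equation}
With the kernel $|\omega_n|^s$ one would have $\theta=\theta_0$ at
$\epsilon=0$, and this integral would diverge. With the true kernel,
Eq.~(\ref{KR}) gives at $\epsilon=0$
\begin{equation}
\tan\theta=\tan\theta_0\,\tanh y,\qquad
\frac{dy}{\sinh^2y}=\tan\theta_0\,\frac{d\theta}{\sin^2\theta}.
\label{theta}
\end{equation}
The integral is now elementary:
\begin{align}
\sigma^*&=\frac{\sigma_Q}{2\pi}\tan\theta_0\int_0^{\theta_0}
\frac{1-\theta\cot\theta}{\sin^2\theta}\,d\theta\nonumber\\
&=\frac{\sigma_Q}{4\pi}\tan\theta_0
\left[\frac{\theta_0}{\sin^2\theta_0}-\cot\theta_0\right].
\end{align}
Since $2\theta_0=\pi s$, this is Eq.~(\ref{main}). It does not depend on
$J$, $U$ or the lattice structure.

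The conductivity of Ref.~\cite{wosz} is the opposite limit
$\sigma_\infty$, reached for $\omega\gg T$. At $\epsilon=0$ the integral
in Eq.~(\ref{kubo}) equals $L\coth(L/2)-2$, with $L=\ln(K_{n+m}/K_n)$.
For $T\to0$ we replace the sum by an integral over
$y=\frac12|\ln|\omega_{n+m}/\omega_n||$ and obtain
\begin{equation}
\sigma_\infty=\frac{\sigma_Q}{2\pi}\int_0^\infty\!\!dy
\left[\frac1{\sinh^2y}+\frac1{\cosh^2y}\right](sy\coth sy-1).
\end{equation}
As a check, $s=2$ gives the undamped value $\pi\sigma_Q/8$~\cite{loop}.
We now use $x\coth x-1<x^2/3$ in $\sigma_\infty$ and
$x/\sin x-1>x^2/6$ in Eq.~(\ref{main}). The result is
\begin{equation}
\sigma_\infty<\frac{\pi s^2}{24}\,\sigma_Q<\sigma^*\qquad(0<s<1).
\end{equation}
The two limits agree to leading order as $\alpha_0\to2$. As
$\alpha_0\to1$, $\sigma_\infty$ stays finite while $\sigma^*$ diverges.

Equation~(\ref{dc}) also gives the resistance curves on both sides of
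the transition. The angle $\theta$ decreases with $\epsilon/\eta T^s$ at
each $y$, and so does $\sigma_{\rm dc}$. The curves $\sigma_{\rm dc}(T)$
thus fan out monotonically from a flat separatrix. For
$\epsilon\gg\eta T^s$ we expand in $\theta$ and use Barnes' integral
$\int_0^\infty dx\,|\Gamma(\Delta+ix)|^4
=\pi\Gamma(2\Delta)^4/\Gamma(4\Delta)$, which gives
\begin{equation}
\sigma_{\rm dc}=\sigma_Q\frac{\eta^2\sin^2\theta_0}{6\pi\epsilon^2}\,
\frac{\Gamma(1+s)^4}{\Gamma(2+2s)}\,(2\pi T)^{2s}.
\end{equation}
Just above $T_c$ small $y$ dominates, and
$\tan\theta\simeq y\tan\theta_0\,T_c/[s(T-T_c)]$. We find an
Aslamazov--Larkin law~\cite{al} whose amplitude is set by the damping:
\begin{equation}
\sigma_{\rm dc}=\sigma_Q\frac{\tan\theta_0}{8s}\,\frac{T_c}{T-T_c}.
\end{equation}

A magnetic field replaces $q$ by the Landau levels
$\omega_c(l+\frac12)$. Their degeneracy is $\omega_c/4\pi$ per unit
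area, and the current connects $l$ to $l+1$ with squared matrix element
$(2e)^2\omega_c(l+1)$. As in Ref.~\cite{wosz}, but with the kernel
$K_n$, Eq.~(\ref{kubo}) becomes
\begin{align}
\sigma(i\omega_m)=\frac{\sigma_QT}{2\omega_m}\sum_n\sum_{l\ge0}
&\,\omega_c^2(l+1)(G_{l,n}-G_{l,n+m})\nonumber\\
&\times(G_{l+1,n}-G_{l+1,n+m}).
\label{landau}
\end{align}
The field-tuned transition lies at $\epsilon+\omega_c/2=0$. On this line
we first take the scaling limit~(\ref{scaling}), and then let
$\omega_c/\eta T^s\to\infty$. The term $l=0$ increases to
$(K_{n+m}-K_n)^2/K_nK_{n+m}$, which is $O(n^{-2})$. The terms $l\ge1$
together are at most a constant times
$(K_{n+m}-K_n)^2/(\omega_c/\eta+K_<)^2$, where $K_<$ is the smaller of
the two kernels. They drop out by dominated convergence. We evaluate the
remaining sum with Eq.~(\ref{K}) and Parseval's identity:
\begin{align}
&T\sum_n(K_{n+m}-K_n)\left(\frac1{K_n}-\frac1{K_{n+m}}\right)\nonumber\\
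&\quad=4c_+c_-\!\int_0^{1/T}\!\!\!d\tau\,P^2\sin^2\frac{\omega_m\tau}2
=2\pi c_+c_-\omega_m .
\end{align}
The exponents $1+s$ and $1-s$ have added up to 2. As a result
$\sigma(i\omega_m)=\pi c_+c_-\sigma_Q$ for every $m>0$, and the
continuation is a constant:
\begin{equation}
\sigma_B^*=\sigma_Q\,\frac s2\tan\frac{\pi s}2
\qquad\text{for all }\omega/T .
\label{field}
\end{equation}

The d.c.\ limit can be checked directly. In Eq.~(\ref{real}) the
integral over $q$ is replaced by
$\omega_c^2G''_{l=0}G''_{l=1}\to\sin^2\theta$. Then Eq.~(\ref{theta})
gives $\sigma_Q\theta_0\tan\theta_0/\pi$, which is Eq.~(\ref{field}).
Near $\alpha_0=1$ this is $\sigma_Q/[2\pi(\alpha_0-1)]$, which fixes the
coefficient of the divergence noted in Ref.~\cite{wosz}. A conductivity
independent of $\omega/T$ is also known in a holographic model, where it
is due to self-duality~\cite{hkss}. The order of limits used above
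matters: we make no claim for $T\to0$ at fixed $B$, where interactions
within the lowest Landau level need not be small. Table~\ref{tab} lists
some values.

\begin{table}[t]
\caption{Exponents and critical conductivities from
Eqs.~(\ref{main}), (\ref{beta}) and (\ref{field}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\alpha_0$&$s$&$z$&$\beta$&$\sigma^*/\sigma_Q$&$\sigma_B^*/\sigma_Q$\\
\hline
8/7&3/4&8/3&1/2&0.186&0.905\\
4/3&1/2&4&1/2 (log)&0.0454&0.250\\
3/2&1/3&6&1&0.0166&0.0962\\
8/5&1/4&8&3/2&0.0088&0.0518
\end{tabular}
\end{ruledtabular}
\end{table}

We next examine the range of validity, beginning with the divergence of
$\sigma^*$ at $\alpha_0=1$. There $K_0$ vanishes and the coupling $u$
becomes marginal. For $s>1/2$ the leading correction in
Eq.~(\ref{scaling}) is the Hartree shift
$2u(\langle|\psi|^2\rangle_T-\langle|\psi|^2\rangle_0)$ of $\epsilon$.
Since $\int dq\,G''=\theta$, at criticality it equals
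\begin{equation}
\frac{uT}{\pi^2}\int_0^\infty\!\!dy\,(\theta\coth y-\theta_0)
=\frac{uT}{\pi^2}\int_0^{\theta_0}\!\!d\phi\,\phi\tan\phi .
\end{equation}
The two sides vanish at $\theta_0=0$ and have the same derivative with
respect to $\theta_0$. Relative to $\eta K_0$ the shift is of order
$T^{1-s}$, as the counting requires.

For $|1-s|\ll1$ it must be treated self-consistently, which can be done
to leading logarithmic accuracy by the method of Ref.~\cite{millis}. Let
$\ell=\ln(\Lambda/T)$, let $w=uT^{1-s}/\eta$ be the running coupling,
and write the full thermal mass as $r\eta T^s$. The bubble
$\int d^2k\,d\omega\,G^2/(2\pi)^3$ equals $\ell/4\pi^2\eta$, and it
enters the complex quartic vertex five times. The mode $n=0$ supplies
the Hartree logarithm. Thus
\begin{equation}
\frac{dw}{d\ell}=(s-1)w-\frac{5w^2}{4\pi^2},\quad
r=\pi(1-s)+\frac w{2\pi}\ln\frac1r .
\end{equation}
For $r\ll1$, Eq.~(\ref{dc}) gives $\sigma_{\rm dc}=\sigma_Q/4r$. When
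$s<1$, $w$ flows to zero and we recover the pole of Eq.~(\ref{main}). At
$s=1$ we get $\sigma_{\rm dc}\simeq5\sigma_Q\ell/(8\pi\ln\ell)$, a
logarithmic behaviour of the kind found for ohmic dynamics~\cite{dp}.
For $s$ slightly above 1, $w\to4\pi^2(s-1)/5$ and
\begin{equation}
\sigma^*\simeq\frac{5\sigma_Q}{8\pi(s-1)\ln[1/(s-1)]}.
\end{equation}
The expansion parameter $w/r$ is only logarithmically small here. To
this accuracy the d.c.\ critical conductivity diverges on both sides of
$\alpha_0=1$, a feature that is absent from $\sigma_\infty$. The rest of
the range $\alpha_0<1$ is governed by interacting fixed points, which we
have not solved.

The most direct realization is a regular array in which each island is
grounded through a resistor with $3.2\,{\rm k}\Omega<R<6.5\,{\rm
k}\Omega$. Any parallel conduction through the ground has to be
subtracted. Since $z\nu=1/s$, the exponent obtained from a scaling
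collapse of $\sigma_{\rm dc}(T)$ fixes both $\sigma^*$ and $\sigma_B^*$
without adjustable parameters. The corrections decay fastest near
$\alpha_0=4/3$. Two restrictions apply to films. First, $\nu=1/2$
violates the Harris bound~\cite{harris}, so disorder must be weak on the
scale of the thermal length $T^{-s/2}$. Second, the damping must be
Gaussian in the phase, as in Eq.~(\ref{model}). If the bath accepts
charge by discrete tunneling events, the damping is periodic in the
phase and the order-parameter dynamics is ohmic instead~\cite{caz}.

To conclude, for $1<\alpha_0<2$ the bath that damps the order parameter
also fixes its thermal mass, and all interactions are irrelevant. This
makes the d.c.\ critical conductivity finite and calculable in closed
form, both at zero field and at the transition tuned by a weak field. At
zero field it exceeds the $T=0$ value, while at the field-tuned
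transition the two coincide. For $\alpha_0>4/3$ the same bath makes the
Landau potential non-analytic, and the static exponents vary
continuously with the damping.

\end{document}
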